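# Short proofs of the Fillman–Ong–VandenBoom theorems on periodic approximation of CMV matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fillman, Ong and VandenBoom proved that the Lyapunov exponent of an ergodic CMV matrix vanishes at almost every point lying in the spectra of infinitely many periodic approximants. They deduced a criterion for spectrum of positive measure, and purely absolutely continuous spectrum in the Pastur–Tkachenko class. We give elementary proofs of all three theorems. The first follows from one observation: the ratio of the diagonal entries of a transfer matrix is uniformly distributed on the circle. For the third, we show directly that the periodic spectral measures converge in total variation.

## 1. Introduction

Let $m$ be normalized Lebesgue measure on the unit circle $\mathbb T$. For $|\alpha|<1$ put $\rho=\sqrt{1-|\alpha|^2}$ and

$$
\Theta(\alpha)=\begin{pmatrix}\bar\alpha&\rho\\ \rho&-\alpha\end{pmatrix},\qquad
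S(\alpha,z)=\frac1\rho\begin{pmatrix}z&-\bar\alpha\\-\alpha z&1\end{pmatrix}.
$$

A sequence $\alpha=(\alpha_n)_{n\in\mathbb Z}$ in the open unit disk defines the unitary *CMV matrix* $\mathcal E=\mathcal L\mathcal M$ on $\ell^2(\mathbb Z)$. Here $\mathcal L=\bigoplus\Theta(\alpha_{2j})$, $\mathcal M=\bigoplus\Theta(\alpha_{2j+1})$, and $\Theta(\alpha_n)$ acts on the coordinates $n,n+1$. The transfer matrices are

$$
T_q(z)=S(\alpha_{q-1},z)\cdots S(\alpha_0,z)=\begin{pmatrix}a(z)&b(z)\\c(z)&d(z)\end{pmatrix}.
$$

In the ergodic setting, $\alpha_n^\omega=f(\tau^n\omega)$, where $\tau$ is an invertible ergodic transformation of a probability space $(\Omega,\mu)$. Put

$$
L(z)=\lim_{q\to\infty}\frac1q\int\log\|T_q^\omega(z)\|\,d\mu(\omega),\qquad \mathcal Z=\{z\in\mathbb T:L(z)=0\}.
$$

As usual, $\log(1-|f|)$ is assumed integrable; this is exactly the condition for $L$ to be finite. Let $\Sigma^{\omega,q}$ be the spectrum of the CMV matrix obtained by repeating $\alpha_0^\omega,\dots,\alpha_{q-1}^\omega$ periodically.

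### The theorems

The following are Theorems 1.1–1.3 of [FOV]. The first is the main approximation theorem, and the third is the main application.

**Theorem 1.** *For $\mu$-almost every $\omega$,*
$$m\Big(\limsup_{q\to\infty}\Sigma^{\omega,q}\setminus\mathcal Z\Big)=0.$$

In the next two theorems, $\|\alpha\|_\infty<1$, the sequence $\alpha^{(n)}$ is $q_n$-periodic, and its CMV matrix $\mathcal E_n$ tends to $\mathcal E$ in norm. Write
$$\varepsilon_n=\|\alpha^{(n)}-\alpha\|_\infty,\qquad \Sigma=\sigma(\mathcal E),\qquad \Sigma_n=\sigma(\mathcal E_n).$$
The set $\mathcal Z$ now refers to the shift on the hull of $\alpha$ (the uniform closure of its translates), with Haar measure.

**Theorem 2.** *(a) If $q_n\varepsilon_n\to0$, then $m(\Sigma\setminus\mathcal Z)=0$.*

*(b) Suppose the periods are nondecreasing and, for some $k$,*
$$\sum_{n>k}q_n\|\mathcal E_n-\mathcal E_{n-1}\|<\tfrac12 m(\Sigma_k).$$
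*Then $q_n\varepsilon_n\to0$, $m(\Sigma\setminus\mathcal Z)=0$, and $m(\Sigma)>0$.*

Monotonicity of the periods is used tacitly in [FOV]. The normalization of $m$ matters only in (b); see the remark in Section 3.

**Theorem 3.** *If $e^{\eta q_{n+1}}\varepsilon_n\to0$ for every $\eta>0$, then $\mathcal E$ has purely absolutely continuous spectrum.*

### Previous proofs

Last [L] proved Theorem 1 for Schrödinger operators, and [FOV] follows his method. It expresses the derivative $dz/dk$ of a band function through Bloch waves, and then estimates the angle between the eigenvectors of the monodromy matrix. Together these bound the norm of that matrix by $4q|dz/dk|^{-1}$. A Borel–Cantelli argument finishes the proof.

Theorem 3 is the analogue of theorems of Pastur–Tkachenko [PT] and Egorova [E]. Its proof in [FOV] combines Theorem 2 with three substantial results:

- reflectionlessness on $\mathcal Z$ [BRZ];
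- Carleson homogeneity of $\Sigma$ [FL];
- absolute continuity of reflectionless operators with homogeneous spectrum [GZ2].

For Jacobi matrices with nested periods, Gomez Solis [G] recently weakened the hypothesis to $q_{n+1}^3e^{\eta q_n}\varepsilon_n\to0$ for one large $\eta$. That proof avoids the Lyapunov exponent. It still establishes homogeneity and invokes two theorems of Poltoratski and Remling on reflectionlessness. These are the simplest proofs I know of for these classes.

### What is new

1. Theorem 1 is proved without Bloch waves, band functions or eigenvectors. They are replaced by the inequality $m\{|\operatorname{tr}T_q|\le t\|T_q\|\}\le t$, valid for all coefficients and all $q$. Section 2 is the entire proof.
2. Theorem 3 is proved independently of Theorems 1 and 2, by comparing two explicit densities. No ergodic theory, reflectionlessness, homogeneity or inverse spectral theory is used.
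3. With a few more lines, the same comparison gives the CMV analogue of the theorem in [G], with $q_{n+1}$ in place of $q_{n+1}^3$ (Section 5).

Several ideas are borrowed. The Borel–Cantelli and Fubini step is Last's, and the deduction of Theorem 2 follows [FOV], without its sieving construction. That an inner function vanishing at $0$ preserves $m$ is Löwner's lemma. Avila and Bochi [AB], following Herman, used holomorphic extension to the disk to compare the spectral radius and the norm on average. Convergence of periodic spectral densities was used by Avron–Simon [AS], Damanik–Gan [DG] and Ong [O] to construct dense sets of operators with absolutely continuous spectrum. Our proof of Theorem 3 makes that idea quantitative.

### What is quoted

Besides basic analysis and the Furstenberg–Kesten theorem, we use two textbook facts about a $q$-periodic CMV matrix [S, §§11.1–11.2].

**(F1)** The spectrum is $\{z\in\mathbb T:|\operatorname{tr}T_q(z)|\le2\}$. It has at most $q$ gaps.

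**(F2)** If $q$ is even, Fourier series turn $\mathcal E$ into multiplication by unitary matrices $\mathcal E(k)$ on $L^2([0,2\pi),\frac{dk}{2\pi};\mathbb C^q)$, and turn $\delta_0$ into a constant unit vector. Every eigenvalue $z$ of $\mathcal E(k)$ satisfies $z^{-q/2}\operatorname{tr}T_q(z)=2\cos k$.

Fact (F1) is usually stated for even $q$. The odd case follows because $z^{-q}\operatorname{tr}T_{2q}=|\operatorname{tr}T_q|^2-2$ on $\mathbb T$, and this trigonometric polynomial has at most $q$ local maxima. Fact (F2) is not needed for Theorems 1 and 2.

## 2. Proof of Theorem 1

The entries $a,b,c,d$ of $T_q$ are polynomials with three properties.

(i) $a(0)=0$, because the first column of $S(\alpha_0,0)$ vanishes.

(ii) $|d|^2\ge1+|b|^2$ for $|z|\le1$. Indeed, if $\binom{u'}{v'}=S(\alpha,z)\binom uv$, then
$$|v'|^2-|u'|^2=|v|^2-|zu|^2\ge|v|^2-|u|^2.$$
Apply this repeatedly, starting from $\binom01$.

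(iii) On $\mathbb T$ we have $z^{-q/2}a=\overline{z^{-q/2}d}$ and $|c|=|b|$. Indeed, each $z^{-1/2}S(\alpha,z)$ has the form $\left(\begin{smallmatrix}\bar u&v\\ \bar v&u\end{smallmatrix}\right)$, and products keep this form.

**Lemma 1.** *For any coefficients, any $q\ge1$ and $0<t\le1$,*
$$m\{z:|\operatorname{tr}T_q(z)|\le t\|T_q(z)\|\}\le t.$$

*Proof.* By (i)–(iii), $B=a/d$ is holomorphic near the closed disk, $B(0)=0$, and $|B|=1$ on $\mathbb T$. Hence $\int B^j\,dm=B(0)^j=0$ for $j\ge1$. By conjugation the integral also vanishes for $j\le-1$. So $B$ is uniformly distributed on $\mathbb T$.

On $\mathbb T$ we have $|\operatorname{tr}T_q|=|d|\,|1+B|$ and $\|T_q\|\le|d|+|b|\le2|d|$. The set in question therefore lies in $\{|1+B|\le2t\}$, which has measure $\frac2\pi\arcsin t\le t$. ∎

*Proof of Theorem 1.* By the Furstenberg–Kesten and Fubini theorems, for almost every $\omega$,
$$\tfrac1q\log\|T_q^\omega(z)\|\to L(z)\quad\text{for almost every }z.$$
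Fix such an $\omega$. By Lemma 1 with $t=q^{-2}$ and the Borel–Cantelli lemma, almost every $z$ also satisfies
$$\|T_q^\omega(z)\|\le q^2|\operatorname{tr}T_q^\omega(z)|\quad\text{for all large }q.$$
If such a $z$ lies in infinitely many $\Sigma^{\omega,q}$, then (F1) gives $1\le\|T_q^\omega(z)\|\le2q^2$ infinitely often. Thus $L(z)=0$. ∎

The proof gives more: $\frac1q\log|\operatorname{tr}T_q^\omega(z)|\to L(z)$ for almost every $(\omega,z)$.

## 3. Proof of Theorem 2

We start with two elementary remarks, which are also used in Section 4.

*Shifts.* Shifting $\alpha$ by one site replaces $\mathcal E$ by a translate of $\mathcal M\mathcal L=\mathcal E^\top$. Transposition preserves the spectrum and the diagonal entries of all powers. So the spectrum is shift invariant, and the spectral measure of $\delta_j$ for $\alpha$ is that of $\delta_0$ for $\alpha_{\cdot+j}$.

*Norms.* If $\|\alpha\|_\infty\le r<1$, then for any other coefficient sequence $\alpha'$,
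$$C_r^{-1}\|\alpha-\alpha'\|_\infty\le\|\mathcal E-\mathcal E'\|\le C_r\|\alpha-\alpha'\|_\infty.\tag{1}$$
The upper bound follows from $\mathcal E=\mathcal L\mathcal M$ and $|\rho_n-\rho_n'|\le2|\alpha_n-\alpha_n'|/\rho_n$. For the lower bound, the vector $\rho_{n-1}(\bar\alpha_n,\rho_n)$ is part of column $n-1$ of $\mathcal E$ for even $n$, and of row $n-1$ for odd $n$. Dividing it by its length $\rho_{n-1}$ recovers $\bar\alpha_n$. Hence $|\alpha_n-\alpha_n'|\le2\|\mathcal E-\mathcal E'\|/\rho_{n-1}$.

Now let $U$ be unitary and $\mathcal E'$ be $q$-periodic. By the Neumann series, $\sigma(U)$ lies within distance $\|U-\mathcal E'\|$ of $\sigma(\mathcal E')$. The gaps of $\sigma(\mathcal E')$ have at most $2q$ endpoints, so
$$m\big(\sigma(U)\setminus\sigma(\mathcal E')\big)\le\frac{2q}{\pi}\arcsin\frac{\|U-\mathcal E'\|}{2}\le\frac q2\|U-\mathcal E'\|.\tag{2}$$

*Proof of (a).* Replacing the $q_n$ by slowly growing multiples, we may assume $q_n\to\infty$. Choose $\omega$ in the hull for which Theorem 1 holds. Its CMV matrix is a norm limit of unitary matrices with spectrum $\Sigma$, so it has spectrum $\Sigma$.

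We have $|\omega_{j+lq_n}-\omega_j|\le2\varepsilon_n$ for all $j,l$, since this holds for every translate of $\alpha$. By (1) and (2),
$$m(\Sigma\setminus\Sigma^{\omega,q_n})\le Cq_n\varepsilon_n\to0.$$
By Fatou's lemma, almost every point of $\Sigma$ lies in infinitely many $\Sigma^{\omega,q_n}$. Theorem 1 gives the claim. ∎

*Proof of (b).* Since
$$q_n\|\mathcal E-\mathcal E_n\|\le\sum_{j>n}q_j\|\mathcal E_j-\mathcal E_{j-1}\|\to0,$$
(1) gives $q_n\varepsilon_n\to0$, and (a) applies. Norm convergence gives $\bigcap_{n\ge k}\Sigma_n\subset\Sigma$. Hence, by (2),
$$m(\Sigma)\ge m(\Sigma_k)-\sum_{n>k}m(\Sigma_{n-1}\setminus\Sigma_n)\ge m(\Sigma_k)-\frac12\sum_{n>k}q_n\|\mathcal E_n-\mathcal E_{n-1}\|>0.\qquad∎$$

**Remark.** The normalization of Lebesgue measure is not specified in [FOV]. If it is read as arclength, the proof of (b) there bounds an arc by its chord, and that step fails. For example, $\alpha\equiv0$ and $\alpha'\equiv\sin t$ give a gap of length $4t$, whereas $2\|\mathcal E-\mathcal E'\|\le8\sin(t/2)<4t$. The step is repaired by replacing each norm $\|\cdot\|$ in the hypothesis by $2\arcsin(\|\cdot\|/2)$. The first inequality in (2) proves this corrected arclength version as well. I make no claim about the uncorrected one.

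## 4. Proof of Theorem 3

### The spectral measure of a periodic matrix

Let $\mathcal E$ have even period $q$, and let $\nu$ be the spectral measure of $\delta_0$. Put $\Phi=z^{-q/2}T_q$, so that $\det\Phi=1$. By (ii) and (iii), on $\mathbb T$ we can write
$$\Phi_{22}=x+iy,\qquad\Phi_{11}=x-iy,\qquad x^2+y^2\ge1,$$
where $x$ and $y$ are real trigonometric polynomials.

The next lemma is standard in substance. Part (a) is a form of the "magic formula" of [DKS], and the recursion in the proof of (b) is that of [GZ1]. We prove both parts.

**Lemma 2.** *(a) $\nu\{1-|x|<s^2\}\le s$ for all $s>0$.*

*(b) $d\nu=w\,dm$, where $w=|y|/\sqrt{1-x^2}$ on $\{|x|<1\}$ and $w=0$ elsewhere.*

*Proof.* By (F2), $x(\mathcal E(k))=(\cos k)I$. So the distribution of $x$ under $\nu$ is that of $\cos k$ with $k$ uniform. This gives (a), because $1-\cos k\ge(2k/\pi)^2$ on $[0,\pi/2]$. It also shows that $\nu\ll m$, because $x$ maps null sets to null sets and $\cos k$ has a density.

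The density of $\nu$ is almost everywhere the radial limit of its Poisson integral $\operatorname{Re}F$, where
$$F(z)=\langle\delta_0,(\mathcal E+z)(\mathcal E-z)^{-1}\delta_0\rangle.$$
Fix $0<|z|<1$, and put $u=z(\mathcal E-z)^{-1}\delta_0$ and $v=z^{-1}\mathcal Mu$. Then
$$F=1+2u_0,\qquad\mathcal Lv=u+\delta_0,\qquad\mathcal Mu=zv.$$
The relation $\Theta(\alpha)\binom{\xi}{\xi'}=\binom{\zeta}{\zeta'}$ is equivalent to $S(\alpha,1)\binom{\zeta}{\xi}=\binom{\xi'}{\zeta'}$. So the last two equations say that, for even $n$,
$$
S(\alpha_n,z)\binom{u_n+\delta_{n0}}{zv_n}=z\binom{v_{n+1}}{u_{n+1}},\qquad
S(\alpha_{n+1},z)\binom{v_{n+1}}{u_{n+1}}=\binom{u_{n+2}}{zv_{n+2}}.
$$
Let $X=\binom{u_0}{zv_0}$ and $Y=X+\binom10$. Since $u,v\in\ell^2$, both $\Phi^{-l}X$ and $\Phi^lY$ tend to $0$ as $l\to+\infty$. As $X$ and $Y$ are not both zero, $\Phi$ has eigenvalues $\lambda^{\pm1}$ with $|\lambda|>1$, and
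$$\Phi X=\lambda X,\qquad\Phi Y=\lambda^{-1}Y.$$
Subtracting first components gives $\Phi_{11}=\lambda^{-1}(u_0+1)-\lambda u_0$. Therefore
$$F=\frac{\Phi_{22}-\Phi_{11}}{\lambda-\lambda^{-1}},\qquad F^2=\frac{(\Phi_{22}-\Phi_{11})^2}{(\operatorname{tr}\Phi)^2-4}.$$
Except at the finitely many points where $|x|=1$, the boundary value of $F^2$ is $y^2/(1-x^2)$. Since $\operatorname{Re}F\ge0$, this proves (b). ∎

### Comparing two periodic matrices

We write $\|\nu-\nu'\|$ for the total variation norm.

**Lemma 3.** *If $\mathcal E$ and $\mathcal E'$ have the same even period $q$, then for every $s>0$,*
$$\|\nu-\nu'\|\le6s+2\nu\{|d-d'|>s^3\}.$$
*In particular, $\|\nu-\nu'\|\le6\max_{\mathbb T}|d-d'|^{1/3}$.*

*Proof.* We may assume $s<1$. Let $G$ be the set where $1-|x|\ge s^2$ and $|d-d'|\le s^3$. Since $y^2\ge1-x^2$, the three numbers $1+x$, $1-x$ and $|y|$ are all at least $s^2$ on $G$. Passing to $\mathcal E'$ changes each by at most $s^3$, hence by a factor in $[1-s,1+s]$. By Lemma 2(b),
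$$w'\ge\frac{1-s}{1+s}\,w\ge(1-2s)w\quad\text{on }G.$$
Both $w$ and $w'$ are probability densities, so
$$\|\nu-\nu'\|=2\int(w-w')_+\,dm\le4s+2\nu(\mathbb T\setminus G).$$
Now apply Lemma 2(a). ∎

### Passing to the limit

Suppose first that each $q_n$ properly divides $q_{n+1}$, as is customary for this class.

Fix $r$ with $\|\alpha\|_\infty<r<1$. Discarding finitely many terms, we have $\|\alpha^{(n)}\|_\infty\le r$. For $z\in\mathbb T$, the matrix $S(\cdot,z)$ is uniformly bounded and Lipschitz on the disk of radius $r$. Telescoping gives a constant $K=K(r)>1$ such that
$$\|T_q-T_q'\|\le K^q\|\beta-\beta'\|_\infty\quad\text{on }\mathbb T$$
for the transfer matrices of any two sequences $\beta,\beta'$ bounded by $r$.

Let $\nu_n$ be the spectral measure of $\delta_0$ for $\mathcal E_n$. Lemma 3, with the common period $2q_{n+1}$, gives
$$\|\nu_{n+1}-\nu_n\|\le6\Big(K^{2q_{n+1}}\|\alpha^{(n+1)}-\alpha^{(n)}\|_\infty\Big)^{1/3}.\tag{3}$$
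The hypothesis, for a single $\eta>2\log K$, makes this summable. So the densities of the $\nu_n$ converge in $L^1(m)$.

Since $\mathcal E_n\to\mathcal E$, the limit measure has the same moments as the spectral measure of $\delta_0$ for $\mathcal E$. That measure is therefore absolutely continuous. The hypothesis is shift invariant, so the same holds for every $\delta_j$. Hence $\mathcal E$ has purely absolutely continuous spectrum.

### Arbitrary periods

Divisibility is not stated in [FOV], so we remove that assumption. If $q_n\not\to\infty$, then $\alpha$ is periodic and Lemma 2 applies. Otherwise, for large $N$, let $p_N=q_n$, where $n$ is the last index with $q_n\le N$. Since $q_{n+1}>N$, the sequence $\alpha$ is within $O(e^{-\eta N})$ of a $p_N$-periodic sequence.

On limit-periodic sequences, let $P_p$ be the limit as $l\to\infty$ of the average of the shifts by $p,2p,\dots,lp$. It is a projection of norm one onto the $p$-periodic sequences, and $P_pP_{p'}=P_{\gcd(p,p')}$. Both the existence of the limit and this identity can be checked on the sequences $j\mapsto\zeta^j$, with $\zeta$ a root of unity, which span a dense subspace.

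Put $g_N=\gcd(p_N,p_{N+1},\dots)$. Then $g_N\mid g_{N+1}$ and $g_N\le N$. As $P_{g_N}$ is a finite product $P_{p_N}P_{p_{N+1}}\cdots$,
$$\|\alpha-P_{g_N}\alpha\|_\infty\le\sum_{M\ge N}\|\alpha-P_{p_M}\alpha\|_\infty=O(e^{-\eta N}).$$
For the approximants $P_{g_N}\alpha$, the right side of (3) is $O((K^2e^{-\eta})^{N/3})$. This is again summable, and Theorem 3 follows. ∎

## 5. A stronger form of Theorem 3

This section is not needed for the results above.

**Theorem 4.** *For each $r<1$ there is $\eta>0$ with the following property. Suppose that $\|\alpha\|_\infty<r$, that each $q_n$ properly divides $q_{n+1}$, and that $q_{n+1}e^{\eta q_n}\varepsilon_n$ is bounded. Then $\mathcal E$ has purely absolutely continuous spectrum.*

*Proof.* For large $n$, put $p=2q_n$, $q=2q_{n+1}$ and $\varepsilon=\|\alpha^{(n+1)}-\alpha^{(n)}\|_\infty$. We may assume $\varepsilon>0$. Let $C>1$ be a sufficiently large constant depending only on $r$, and define $s$ by
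$$s^5=2C^{2p+1}q\varepsilon.$$
Then $s^5=O(C^{4q_n}e^{-\eta q_n})$. For $\eta>4\log C$, the numbers $s$ are summable in $n$, and we may assume $s<1$.

Let $\Phi=z^{-p/2}T_p$ for the sequence $\alpha^{(n)}$. By Lemma 2(a), outside a set of $\nu_n$-measure at most $s$ we have $\operatorname{tr}\Phi=2\cos k$ with $|\sin k|\ge s$. At such points the Cayley–Hamilton theorem gives
$$\Phi^l=\frac{\sin(lk)\,\Phi-\sin((l-1)k)\,I}{\sin k}.$$
So every product of consecutive matrices $S(\alpha_j^{(n)},z)$ has norm at most $M=C^p/s$.

Let $T_q$ and $T_q'$ belong to $\alpha^{(n)}$ and $\alpha^{(n+1)}$. Expand $T_q'$ in the differences of corresponding factors, each of norm at most $C\varepsilon$. Since $Cq\varepsilon M\le1$, at the same points
$$\|T_q'-T_q\|\le\sum_{i\ge1}\binom qi(C\varepsilon)^iM^{i+1}\le2Cq\varepsilon M^2=s^3.$$
Lemma 3 gives $\|\nu_{n+1}-\nu_n\|\le8s$, and we conclude as in Section 4. ∎
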